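\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title[Extremal loop weight modules and braid orbits]{Extremal loop weight modules and braid orbits for simply-laced quantum toroidal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the loop weights of the extremal loop weight modules of quantum toroidal algebras of type $A_n$ ($n\geq2$), $D_n$ and $E_n$. For any simply-laced quantum affinization, we show that a monomial is the loop weight of an extremal eigenvector if and only if it satisfies a sign condition along its braid orbit. In the toroidal case we solve this condition. In level zero the solutions are, up to reflections, the arbitrary products of three or four explicit families of monomials, attached to the ends and to the centre of the finite Dynkin diagram.
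\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\mathfrak g$ be a simple Lie algebra of type $A_n$ ($n\ge 2$), $D_n$ or $E_n$, and let $\U_q(\mathfrak g^{tor})$ be its quantum toroidal algebra \cite{GKV,N1}. The simple integrable loop highest weight modules of this algebra are parametrized by the dominant monomials in variables $Y_{i,a}$. Hernandez \cite{H} introduced a larger class, the extremal loop weight modules, modelled on the extremal weight modules of Kashiwara \cite{K}. Kashiwara's modules exist for every integral weight. In the toroidal case it is not clear which monomials, or even which weights, can occur.

The known examples of level zero are mostly of type $A_n$. After a first example in \cite{H}, Mansuy \cite{M1} constructed modules of weights $\varpi_1$, $\varpi_n$ and, for $n=2r+1$, $\varpi_{r+1}$. The first of these is the vector representation of Feigin--Jimbo--Miwa--Mukhin \cite{FJMM}. In \cite{M2} he used the Drinfeld coproduct to obtain modules of weights $k\varpi_1$ and $k\varpi_{r+1}$, for generic spectral parameters and (for $k\varpi_1$) for $q$-segments, as well as one module in type $D_4$. He showed that in type $A$ his tensor product construction fails at the other nodes. He expected all nodes to occur for diagrams without cycles, and proved this for $A_\infty$ \cite{M3}. Recently Freitas--Mukhin \cite{FM} classified the thin locally finite simple modules of the two-parameter algebra of type $A$. Their genericity assumption excludes the algebra considered here.

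In the present paper we find all the monomials which occur. Chari's operator $T_i$ \cite{C} reflects a monomial in which the $Y_{i,a}$ have non-negative exponents, and $T_i^{-1}$ reflects one in which they have non-positive exponents. We call a monomial \emph{extremal} if it can be reflected indefinitely in all directions. Our first result (Theorem \ref{main}) holds for every simply-laced quantum affinization:
\begin{center}
\emph{an extremal loop weight module of $\ell$-weight $m$ exists\\ if and only if $m$ is extremal.}
\end{center}
Here the generating vector is required to be an eigenvector of the loop Cartan subalgebra, as it is in all the examples above (see Remark \ref{convention}).

Our second result (Theorem \ref{class}) lists the extremal monomials of $\U_q(\mathfrak g^{tor})$. In level zero they are generated by one family for each end of the finite diagram and one family for its centre. This extends the existence theorems of \cite{M2} to arbitrary mixed products and to all spectral parameters, including those at which the Drinfeld coproduct has poles. It gives a new family of weight $\varpi_r+\varpi_{r+1}$ in type $A_{2r}$, and four families in each type $D_n$ and $E_n$. It also shows that nothing else occurs. In particular, the expectation of \cite[Section 3.2]{M2} fails in types $D_n$ ($n\geq 5$) and $E_n$.

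We do not use tensor products. We place $m$, multiplied by a dominant monomial with distant spectral parameters, in the homology of Nakajima's graded quiver varieties \cite{N1}. We follow the class of a generic point and send the extra factor to infinity. This limit is in the spirit of Hernandez--Jimbo \cite{HJ}, and goes in the direction opposite to the semi-infinite construction of \cite{FJMM}. The classification rests on the action of the translation lattice of the affine braid group on monomials. That computation is elementary, but it was suggested by the geometry of Kleinian resolutions, as in \cite{L}.

Section 2 fixes the notation and recalls the facts we use about quiver varieties. Section 3 contains the existence criterion and Section 4 the classification. Section 5 indicates what remains open.

\section{Background}

\subsection{Cartan matrix}
Let $I$ be the vertex set of a finite graph without loops or multiple edges, and write $i\sim j$ for adjacent vertices. Let $C$ be its Cartan matrix, with realization $\mathfrak h$, roots $\alpha_i$, coroots $h_i$, fundamental weights $\Lambda_i$, weight lattice $P$ and Weyl group $W$. We fix $q\in\CC^*$, not a root of unity, and a logarithm of $q$.

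\subsection{Quantum affinization}
The algebra $\U$ is generated by the coefficients of
$$x_i^\pm(z)=\sum_{r\in\ZZ}x^\pm_{i,r}z^r,\qquad \phi_i^\pm(z)=k_{\pm h_i}\exp\Big(\pm(q-q^{-1})\sum_{r>0}h_{i,\pm r}z^{\pm r}\Big)$$
and by the $k_h$ ($h\in\mathfrak h$). The $k_h$ and $h_{i,r}$ generate a commutative subalgebra $\U^0$. We have $k_0=1$, $k_hk_{h'}=k_{h+h'}$ and $k_hx_j^\pm(z)k_{-h}=q^{\pm\alpha_j(h)}x_j^\pm(z)$. With $c=\pm C_{ij}$, the other relations are
\begin{gather}
(w-q^{c}z)\phi_i^\epsilon(z)x_j^\pm(w)=(q^{c}w-z)x_j^\pm(w)\phi_i^\epsilon(z)\qquad(\epsilon=+,-),\label{R1}\\
(w-q^{c}z)x_i^\pm(z)x_j^\pm(w)=(q^{c}w-z)x_j^\pm(w)x_i^\pm(z),\label{R2}\\
[x_i^+(z),x_j^-(w)]=\frac{\delta_{ij}}{q-q^{-1}}\,\delta(w/z)\big(\phi_i^+(z)-\phi_i^-(z)\big),\label{R3}
\end{gather}
together with $[x_i^\pm(z),x_j^\pm(w)]=0$ if $C_{ij}=0$ and, for $i\sim j$, the Serre relations
\begin{multline}\label{R4}
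x_i^\pm(z_1)x_i^\pm(z_2)x_j^\pm(w)-(q+q^{-1})x_i^\pm(z_1)x_j^\pm(w)x_i^\pm(z_2)\\
+x_j^\pm(w)x_i^\pm(z_1)x_i^\pm(z_2)+(z_1\leftrightarrow z_2)=0 .
\end{multline}
Relation \eqref{R1} means that $[h_{i,r},x_{j,s}^\pm]=\pm\frac{[rC_{ij}]_q}{r}x^\pm_{j,r+s}$. For an affine graph, $\U=\U_q(\mathfrak g^{tor})$.

For $J\subset I$, let $\U_J^\pm$ be generated by the $x_{j,r}^\pm$ with $j\in J$, and put $\U_J=\U_J^-\U^0\U_J^+$. A module is \emph{integrable} if it is the sum of its weight spaces and the $x_{i,0}^\pm$ act locally nilpotently.

\subsection{Monomials}
A monomial is an expression $m=e^{\omega(m)}\prod Y_{i,a}^{u_{i,a}(m)}$, where $i\in I$, $a\in\CC^*$, $\omega(m)\in P$ and $\omega(m)(h_i)=\sum_au_{i,a}(m)$. As in \cite{FR}, we identify it with the character of $\U^0$ given by
$$k_h\mapsto q^{\omega(m)(h)},\qquad \phi^\pm_i(z)\mapsto\prod_a\psi(aqz)^{u_{i,a}(m)},\qquad \psi(z)=\frac{q-q^{-1}z}{1-z}.$$
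We often omit $e^{\omega(m)}$. The set $\supp m\subset\CC^*$ consists of the $a$ such that some $u_{i,a}(m)$ is non-zero. We call $m$ \emph{$i$-dominant} (resp.\ \emph{$i$-antidominant}) if $u_{i,a}(m)\ge0$ (resp.\ $\le0$) for all $a$, and \emph{$i$-pure} if it is one or the other. The monomials
$$A_{i,a}=e^{\alpha_i}Y_{i,aq^{-1}}Y_{i,aq}\prod_{j\sim i}Y_{j,a}^{-1}$$
are multiplicatively independent, even after omitting $e^{\alpha_i}$.

Let $M$ be a $\U_{\{i\}}$-module which is a sum of finite-dimensional weight spaces. The shift $x_{i,r}^\pm\mapsto x_{i,r+1}^\pm$ is a multiple of $\mathrm{ad}\,h_{i,1}$. Its generalized eigenspaces give a decomposition, finite on each weight space,
\begin{equation}\label{local}
x_i^\pm(z)=\sum_{b\in\CC^*}x_i^{\pm,b}(z),
\end{equation}
in which $x_i^{\pm,b}(z)y$ is killed by a power of $1-bz$ for each $y\in M$. By \eqref{R1}, $x_i^{\pm,b}(z)$ sends the generalized eigenspace $M_m$ to $M_{mA_{i,b}^{\pm1}}$.

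\subsection{Extremal loop weight modules}
A vector $v$ of weight $\lambda$ in an integrable module is \emph{$i$-extremal} if $x_{i,0}^\pm v=0$ when $\pm\lambda(h_i)\ge0$. We then put $S_iv=(x_{i,0}^\mp)^{(\pm\lambda(h_i))}v$. It is \emph{extremal} if all the $S_{i_1}\cdots S_{i_l}v$ are $i$-extremal for all $i$.

\begin{defi}[\cite{H,M2}]\label{defelm}
An extremal loop weight module of $\ell$-weight $m$ is an integrable $\U$-module $M$ such that
\begin{itemize}
\item[(i)] $M$ is generated by an extremal vector $v\neq0$ on which $\U^0$ acts by the character $m$,
\item[(ii)] $\U_J$ acts locally finitely on $M$ for every $J\subset I$ of finite type.
\end{itemize}
\end{defi}

For an affine graph, (ii) is the local finiteness under the vertical subalgebras required in \cite{M2}. If $m$ is dominant, the simple $\ell$-highest weight module $V(m)$ is an example; the proof in \cite[Section 2.6]{M2} applies in any type.

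\begin{rem}\label{convention}
In \cite{M2}, $v$ is only asked to lie in the generalized eigenspace $M_m$. It is automatically an eigenvector if $M$ is thin, or if its weight space is a line. Our existence results hold under either reading. Our non-existence results use the eigenvector condition. Without it, $V(Y_{i,a}^2)$ would also count as a module of $\ell$-weight $Y_{i,a}^2A_{i,aq}^{-1}$, because that generalized eigenspace contains a vector killed by all the $x^+_{j,0}$.
\end{rem}

\subsection{Graded quiver varieties}\label{quiver}
We recall results of \cite{N1}, in the notation of \cite[Section 4]{N2}. Let $\bV=\bigoplus \bV_i(a)$ and $\bW=\bigoplus \bW_i(a)$ be finite-dimensional $I\times\CC^*$-graded spaces. Consider linear maps $\bV_i(a)\to \bV_j(aq^{-1})$ for $i\sim j$, $\bW_i(a)\to \bV_i(aq^{-1})$ and $\bV_i(a)\to \bW_i(aq^{-1})$. With signs given by an orientation of the graph, they assemble into
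\begin{equation}\label{complex}
\bV_i(aq)\xrightarrow{\ \sigma_{i,a}\ }\bW_i(a)\oplus\bigoplus_{j\sim i}\bV_j(a)\xrightarrow{\ \tau_{i,a}\ }\bV_i(aq^{-1}).
\end{equation}
We require that $\tau_{i,a}\sigma_{i,a}=0$, and that no non-zero invariant graded subspace of $\bV$ is killed by the maps to $\bW$. Then $\sigma_{i,a}$ is injective. The variety $\M(\bV,\bW)$ parametrizes such data up to graded automorphisms of $\bV$.

Write $v_{i,a}=\dim\bV_i(a)$ and $w_{i,a}=\dim\bW_i(a)$, and put
$$m(\bV,\bW)=\prod Y_{i,a}^{w_{i,a}}A_{i,a}^{-v_{i,a}}=\prod Y_{i,a}^{u_{i,a}}.$$
For a point $x$, let $H^0_{i,a}(x)=\ker\tau_{i,a}/\mathrm{im}\,\sigma_{i,a}$ and $H^1_{i,a}(x)=\mathrm{coker}\,\tau_{i,a}$. Thus $\dim H^0_{i,a}-\dim H^1_{i,a}=u_{i,a}$. We use three facts.

\begin{itemize}
\item[(Q1)] If non-empty, $\M(\bV,\bW)$ is smooth of pure dimension $d(\bV,\bW)=\sum v_{i,a}(w_{i,aq}+u_{i,aq^{-1}})$ \cite[Section 4.1]{N1}.
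\item[(Q2)] $\U$ acts by convolution on $H(\bW)=\bigoplus_{\bV}H_*(\M(\bV,\bW),\CC)$, with finite-dimensional weight spaces. On each summand, $\U^0$ acts by cap product with cohomology classes whose degree zero parts form the character $m(\bV,\bW)$ \cite[Theorem 9.4.1, Sections 13.2 and 13.4]{N1}.
\item[(Q3)] The $x_{i,r}^\pm$ act by classes supported on the Hecke correspondences \cite[Sections 5.1 and 9.3]{N1}. These consist of the pairs $x'\subset x$, where $x'$ is the restriction of $x$ to an invariant subspace $\bV'$ containing the image of $\bW$, and $\bV/\bV'$ is a line at the vertex $i$. The $x_{i,r}^-$ go from $x'$ to $x$, and the $x_{i,r}^+$ from $x$ to $x'$.
\end{itemize}
Here $H_*$ is ordinary homology. In \cite{N1} the convolution algebra acts on the homology of a fibre of the projective map to the affine quiver variety. It acts in the same way on the homology of the preimage of any compact set, and hence on the direct limit $H(\bW)$.

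By \eqref{complex}, the points $\tilde x\supset x$ with quotient of dimension $k_a$ in degree $(i,aq)$, and zero at the other vertices, correspond to the choices of $k_a$-dimensional subspaces of the $H^0_{i,a}(x)$. Likewise, the points $x'\subset x$ with quotient of dimension $k_a$ in degree $(i,aq^{-1})$ correspond to $k_a$-dimensional quotients of the $H^1_{i,a}(x)$.

\section{Existence of extremal loop weight modules}

This section is devoted to the existence criterion (Theorem \ref{main}). In the first part we state it and prove necessity. In the second part we study point classes in quiver varieties, and in the third we construct the modules.

\subsection{Extremal monomials}

\subsubsection{Main result}
Chari's operators \cite{C} are the automorphisms of the group of monomials given by
$$T_i^{\pm1}(m)=m\prod_aA_{i,aq^{\pm1}}^{-u_{i,a}(m)}.$$
They satisfy the braid relations and act on weights by the reflections $s_i$. Put $S_i(m)=T_i(m)$ if $m$ is $i$-dominant, and $S_i(m)=T_i^{-1}(m)$ if $m$ is $i$-antidominant. Then $S_i^2(m)=m$.

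\begin{defi}
A monomial $m$ is extremal if every $S_{i_1}\cdots S_{i_l}(m)$, $l\geq 0$, is defined and $i$-pure for all $i\in I$.
\end{defi}

This extends the terminology of \cite{FH}, where the orbit of a dominant monomial is considered.

\begin{thm}\label{main}
There is an extremal loop weight $\U$-module of $\ell$-weight $m$ if and only if $m$ is extremal. In that case there is a simple one.
\end{thm}

\subsubsection{Necessary condition}
Let $v$ be as in Definition \ref{defelm}, and suppose that $N=\omega(m)(h_i)\ge0$. Commuting $x_{i,0}^+v=0$ with the $h_{i,r}$ gives $x_i^+(z)v=0$. So $\U_{\{i\}}v$ is a finite-dimensional $\ell$-highest weight module for quantum affine $sl_2$. By \cite{CP}, $m$ is $i$-dominant, and the lowest $\ell$-weight of the simple quotient has $Y_i$-part $\prod_aY_{i,aq^2}^{-u_{i,a}(m)}$.

The lowest weight space of $\U_{\{i\}}v$ is the line spanned by $S_iv$, so $S_iv$ is an eigenvector of $\U^0$. By \eqref{local}, its $\ell$-weight is $m$ times a product of $A_{i,b}^{-1}$. This product is determined by the $Y_i$-part, so the $\ell$-weight is $S_i(m)$. The case $N\le0$ is symmetric. Iterating, we find that $m$ is extremal. \qed

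\subsection{Intermediary results}

\begin{lem}\label{realize}
For any monomial $m$ and any $K\ge0$, there is a dominant monomial $D$ with $\supp D\subset q^{-K}\supp m$ such that $mD=m(\bV,\bW)$ for some non-empty $\M(\bV,\bW)$.
\end{lem}

\begin{proof}
Call a monomial realizable if it comes from a non-empty variety. Taking direct sums, we see that products of realizable monomials are realizable. The monomial $Y_{i,a}$ is realizable with $\bV=0$. So is
$$Y_{i,aq^{-2}}A_{i,aq^{-1}}^{-1}=Y_{i,a}^{-1}\prod_{j\sim i}Y_{j,aq^{-1}},$$
with an isomorphism $\bV\to\bW$ between two lines. It therefore suffices to treat $m=Y_{i,a}^{-1}$. For $K=0$ take $D=Y_{i,a}$. To pass from $K$ to $K+1$, multiply the displayed monomial by the realizable monomials $Y_{j,aq^{-1}}^{-1}D_j$ given by the induction hypothesis.
\end{proof}

Call a point $x$ \emph{generic} if, for all $i$ and $a$, one of $H^0_{i,a}(x)$ and $H^1_{i,a}(x)$ is zero. The next lemma is the dimension count of \cite[Section 5.5]{N1}.

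\begin{lem}\label{generic}
Generic points are dense in $\M(\bV,\bW)$.
\end{lem}

\begin{proof}
Fix $i$, and let $Z$ be the locus where $\dim H^1_{i,a}=n_a$ for all $a$. Replacing each $\bV_i(aq^{-1})$ by $\mathrm{im}\,\tau_{i,a}$ maps $Z$ to some $\M(\bV',\bW)$, with exponents $u'_{i,a}=u_{i,a}+n_a+n_{aq^2}$. All the $H^1_{i,a}$ vanish on the image. So the fibres have dimension at most $\sum_an_a(u'_{i,aq^{-2}}-n_a)$. By (Q1),
$$d(\bV,\bW)-d(\bV',\bW)=\sum_an_a(u'_{i,a}+u'_{i,aq^{-2}}-n_a-n_{aq^{-2}}).$$
Hence $Z$ has codimension at least $\sum_an_a(u_{i,a}+n_a)=\sum_a\dim H^1_{i,a}\dim H^0_{i,a}$.
\end{proof}

Fix $\bW$, a dominant monomial $D$, and a set $\Gamma\subset\CC^*$ containing $q^{\pm1}\supp D$. A \emph{local raising} (resp.\ \emph{lowering}) \emph{operator} at $i$ is a linear combination of coefficients of the $x_i^{+,b}(z)$ (resp.\ $x_i^{-,b}(z)$) with $b\notin\Gamma$. For a monomial $\mu$, put $F(\mu)=H_0(\M(\bV,\bW))$, where $m(\bV,\bW)=\mu D$; put $F(\mu)=0$ if there is no such $\bV$. By (Q2), $\U^0$ acts on $F(\mu)$ by the character $\mu D$. By Lemma \ref{generic}, $F(\mu)$ is spanned by classes of generic points.

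\begin{lem}\label{point}
Suppose that $\mu$ is $i$-dominant and that $q^{\pm1}\supp\mu$ does not meet $\Gamma$. Put $N=|\omega(\mu)(h_i)|$, and let $y\in F(\mu)$ be the class of a generic point $x$.
\begin{itemize}
\item[(i)] The local raising operators at $i$ kill $y$.
\item[(ii)] A product of $N$ local lowering operators at $i$ sends $y$ into $F(S_i\mu)$, and a product of $N+1$ of them kills $y$.
\item[(iii)] The images of $y$ under the local lowering operators at $i$ span a space of dimension at most $N$, and only the $b\in q\supp\mu$ contribute.
\end{itemize}
If $\mu$ is $i$-antidominant, the same holds with raising and lowering exchanged and with $q^{-1}\supp\mu$ in (iii).
\end{lem}

\begin{proof}
The supports of $\mu$ and $D$ are disjoint. In the dominant case, genericity gives $H^1_{i,a}(x)=0$ for all $a$, and (i) follows from (Q3). The spaces $H^0_{i,a}(x)$ with $aq\notin\Gamma$ have dimensions $u_{i,a}(\mu)$, which add up to $N$.

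By (Q3), a product of $k$ local lowering operators sends $y$ into the image of the homology of the compact set
$$\bigsqcup_{\sum k_a=k}\ \prod_{aq\notin\Gamma}\mathrm{Gr}\big(k_a,H^0_{i,a}(x)\big).$$
For $k=N+1$ this set is empty. For $k=N$ it is a single point, of monomial $T_i(\mu)D$. For $k=1$ it is a union of projective spaces whose homology has total dimension $N$.

In the antidominant case, $H^0_{i,a}(x)=0$ whenever $aq\notin\Gamma$, and $\dim H^1_{i,a}(x)=-u_{i,a}(\mu)$ for all $a$. The same argument applies to quotients of the $H^1_{i,a}(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $m$ be extremal.

\subsubsection{Truncated operators}
For each $K$, choose $D_K,\bV_K,\bW_K$ by Lemma \ref{realize}. Let $v_K\in H(\bW_K)$ be the class of a generic point of $\M(\bV_K,\bW_K)$, and put $\Gamma_K=q^{-K\pm1}\supp m$. Since $q$ is not a root of unity, any given finite set is disjoint from $\Gamma_K$ for large $K$. The function $g_i(z)=\prod_a\psi(aqz)^{u_{i,a}(D_K)}$ has its zeros and poles in $\Gamma_K^{-1}$. So we can define on $H(\bW_K)$
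$$\tilde x_i^-(z)=\sum_{b\notin\Gamma_K}x_i^{-,b}(z),\qquad \tilde x_i^+(z)=g_i(z)^{-1}\sum_{b\notin\Gamma_K}x_i^{+,b}(z),\qquad\tilde\phi_i^\pm(z)=g_i(z)^{-1}\phi_i^\pm(z).$$
We also rescale the $k_h$ so that $v_K$ has weight $\omega(m)$. The coefficients of $\tilde x_i^\pm(z)$ are local operators, and the new Cartan operators act on $v_K$ by the character $m$.

Distributions supported at different points are linearly independent. So each defining relation of $\U$ splits according to the supports of the variables of its currents $x^\pm$. It follows that the new operators satisfy all the relations except \eqref{R3}.

By \eqref{R3} and \eqref{local}, the series $\tilde\phi_i^\pm(z)y$ are the expansions at $0$ and $\infty$ of one rational function $\tilde\phi_i(z)y$. Their difference is a sum of distributions supported at its poles. The new operators satisfy a \emph{weak form} of \eqref{R3}, in which the poles in $\Gamma_K^{-1}$ are left out.

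\subsubsection{Uniform bounds}
Let $M_{K,l}$ be the span of the words of length at most $l$ in the $\tilde x_{i,r}^\pm$, applied to $v_K$. By \eqref{R1} it is stable under the Cartan operators.

\begin{lem}\label{bound}
There are polynomials $p_l$ with $p_l(0)\ne0$, independent of $K$, with the following property. For large $K$, all $i$ and all $y\in M_{K,l}$, we have $p_l(z)\tilde x_i^\pm(z)y=0$, and $p_l(z)\tilde\phi_i(z)y$ is a polynomial.
\end{lem}

\begin{proof}
Since $v_K$ is an eigenvector, the shift $r\mapsto r+1$ is a well-defined operator on the span of the $\tilde x_{i,r}^\pm v_K$. By Lemma \ref{point}, we can take for $p_0$ a large power of $\prod_{a\in\supp m}(1-aqz)(1-aq^{-1}z)$.

Let $y\in M_{K,l}$ and $c=\pm C_{ij}$. By \eqref{R2}, the distribution $\tilde x_i^\pm(z)\tilde x_j^\pm(w)y$ is killed by $p_l(z)(w-q^cz)$. It is also killed by $p_l(w)$, hence by $p_l(z)p_l(q^cz)$. In the same way, \eqref{R1} shows that $p_l(z)p_l(q^cz)\tilde\phi_i(z)\tilde x_j^\pm(w)y$ is polynomial in $z$. Finally, $p_l(z)$ kills $\tilde x_i^\mp(z)\tilde x_j^\pm(w)y$ by the weak form of \eqref{R3}. So we can take $p_{l+1}(z)=p_l(z)\prod_{c=-2}^2p_l(q^cz)$.
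\end{proof}

\subsubsection{Passage to the limit}
The new operators act componentwise on
$$\prod_KH(\bW_K)\Big/\bigoplus_KH(\bW_K).$$
Let $v\ne0$ be the class of $(v_K)_K$. Let $M_l$ be the span of the words of length at most $l$ applied to $v$, and put $M=\bigcup_lM_l$. For fixed $l$ and large $K$, the polynomial $p_l$ has no root in $\Gamma_K^{-1}$, so \eqref{R3} holds in full on $M_{K,l}$. Thus $M$ is a $\U$-module generated by an eigenvector $v$ of $\ell$-weight $m$. By Lemma \ref{bound}, each $M_l$ is finite-dimensional and $\U^0$-stable.

Each $\mu=S_{i_1}\cdots S_{i_l}(m)$ is $i$-pure for all $i$, and satisfies the hypothesis of Lemma \ref{point} for large $K$. By induction on $l$, the vector $v'=S_{i_1}\cdots S_{i_l}v$ is defined and is represented by a sequence of elements of the spaces $F(\mu)$. It is an eigenvector, and
\begin{equation}\label{killed}
x_i^\pm(z)v'=0\quad\text{whenever}\quad\pm\omega(\mu)(h_i)\ge0 .
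\end{equation}
So $v$ is extremal, once $M$ is known to be integrable.

\subsubsection{Local finiteness}
Let $J\subset I$ be of finite type, let $E\subset M$ be a finite-dimensional $\U_J$-submodule, and let $k\notin J$. The space $E'=\sum_rx_{k,r}^-E$ is finite-dimensional and stable under $\U^0$ and $\U_J^+$. Hence $\U_JE'=\U_J^-E'$. We show below that this space is finite-dimensional; the case of $x_k^+$ is symmetric. The $\U_J$-finite vectors then form a submodule of $M$, and it only remains to check that $v$ is one of them.

First let $J=\{i\}$. By \eqref{R2} and $q^2\neq-1$, each product $x_{i,r}^-x_{i,s}^-$ is a linear combination of anticommutators $x_{i,r'}^-x_{i,s'}^-+x_{i,s'}^-x_{i,r'}^-$. So \eqref{R4} lets us move all but one of the factors $x_i^-$ to the right of $x_k^-$. Thus $\U_J^-E'=E'+\sum_rx_{i,r}^-E'$, which is finite-dimensional. The vector $v$ is $\U_J$-finite by Lemma \ref{point}. Hence $\U_{\{i\}}$ acts locally finitely, and $M$ is integrable.

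Now let $J$ be arbitrary. The weights of $\U_J^-E'$ are bounded above, and by integrability they are stable under the finite group $W_J$. So there are finitely many of them. Hence $\U_J^-E'$ lies in some $M_l$ and is finite-dimensional. Reflections in $J$ take $v$ to a vector $v'$ of $J$-dominant weight. By \eqref{killed} we have $\U_Jv'=\U_J^-v'$, which is finite-dimensional for the same reason, and this space contains $v$.

So $M$ is an extremal loop weight module. Its quotient by a maximal submodule not containing $v$ is a simple one. \qed

\section{Extremal monomials for quantum toroidal algebras}

From now on the graph is the affine diagram of $\mathfrak g$, with $I=\{0\}\cup I_0$. In the first part we state the classification (Theorem \ref{class}). In the second we restate extremality in terms of the translation lattice, and in the third we compute the action of this lattice. The last part completes the proof.

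\subsection{Main result}
Let $\theta=\sum_{i\in I_0}\theta_i\alpha_i$ be the highest root, and put $\delta=\alpha_0+\theta$ and $\varpi_i=\Lambda_i-\theta_i\Lambda_0$. For $i\in I_0$, let $d_i$ be the distance from $i$ to the trivalent node of $I_0$ in types $D$ and $E$. In type $A_n$, put $d_i=|i-\frac{n+1}2|$.

The \emph{centre} is the set of nodes with minimal $d_i$. It is a single node, except in type $A_{2r}$, where it is $\{r,r+1\}$. A subset $s\subset I_0$ is \emph{special} if it is the centre or consists of one end node of $I_0$. For special $s$, put $\varpi_s=\sum_{i\in s}\varpi_i$ and $\theta_s=\sum_{i\in s}\theta_i$, and let $b_s$ be the distance from $s$ to the node $0$. Put $\nu_s=2d_i+2$ if $s=\{i\}$, and $\nu_s=1$ if $s=\{r,r+1\}$. Define
$$m_s(a)=e^{\varpi_s}\prod_{i\in s}Y_{i,a}\prod_{k=0}^{\theta_s-1}Y^{-1}_{0,aq^{b_s+k\nu_s}}\qquad(a\in\CC^*).$$
In Bourbaki's numbering, the exponents $b_s+k\nu_s$ are as follows.

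\begin{center}
\begin{tabular}{c|l|l}
Type & Ends & Centre\\ \hline
$A_{2r+1}$ & $1,n$: $(1)$ & $r+1$: $(r+1)$\\
$A_{2r}$ & $1,n$: $(1)$ & $\{r,r+1\}$: $(r,r+1)$\\
$D_n$ & $1$: $(2)$;\quad $n-1,n$: $(n-2)$ & $n-2$: $(n-3,n-1)$\\
$E_6$ & $1,6$: $(4)$;\quad $2$: $(1,5)$ & $4$: $(2,4,6)$\\
$E_7$ & $1$: $(1,7)$;\quad $2$: $(4,8)$;\quad $7$: $(6)$ & $4$: $(3,5,7,9)$\\
$E_8$ & $1$: $(7,13)$;\quad $2$: $(6,10,14)$;\quad $8$: $(1,11)$ & $4$: $(5,7,9,11,13,15)$
\end{tabular}
\end{center}

\begin{thm}\label{class}
Let $m$ be a monomial of level zero with $\omega(m)(h_i)\geq0$ for all $i\in I_0$. Then $\U_q(\mathfrak g^{tor})$ has an extremal loop weight module of $\ell$-weight $m$ if and only if
$$m=e^{k\delta}\,m_{s_1}(a_1)\cdots m_{s_l}(a_l)$$
for some $k\in\QQ$, special sets $s_1,\dots,s_l$ and $a_1,\dots,a_l\in\CC^*$.

An arbitrary monomial is the $\ell$-weight of an extremal loop weight module if and only if a sequence of reflections $S_i$ takes it to a dominant monomial, to an antidominant monomial, or to such a product.
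\end{thm}

\begin{cor}
A weight $\sum_{i\in I_0}\lambda_i\varpi_i$ with all $\lambda_i\ge0$ is the weight of the generator of an extremal loop weight module if and only if it is a sum of weights $\varpi_s$ with $s$ special. In particular, $\varpi_\ell$ occurs if and only if $\ell$ is an end node or $d_\ell=0$.
\end{cor}

The second assertion of the theorem follows from the first. Indeed, every weight is $W$-conjugate to one which is dominant, antidominant, or $I_0$-dominant of level zero. An extremal monomial of dominant (resp.\ antidominant) weight is dominant (resp.\ antidominant). Conversely, dominant monomials are extremal, by Theorem \ref{main} applied to $V(m)$. The antidominant case follows by the symmetry $Y_{i,a}\mapsto Y_{i,a^{-1}}^{-1}$.

\subsection{Reduction to translations}
The $T_i$ act separately on the variables in each coset $aq^\ZZ$. For a fixed coset we write monomials additively, replacing $Y_{i,aq^k}$ by $t^kY_i$, where $t$ is an indeterminate. A monomial then has one \emph{component} per coset in $\mathcal L=\bigoplus_{i\in I}\ZZ[t^{\pm1}]Y_i$. Let $\xi_i$ be the coordinate forms on $\mathcal L$. We write $f\ge0$ if the Laurent polynomial $f$ has non-negative coefficients. We have
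$$T_i^{\pm1}x=x-t^{\pm1}\xi_i(x)A_i,\qquad A_i=(t+t^{-1})Y_i-\sum_{j\sim i}Y_j .$$
In particular $\xi_iT_i^{\pm1}=-t^{\pm2}\xi_i$, and $\xi_jT_i^{\pm1}=\xi_j+t^{\pm1}\xi_i$ for $j\sim i$. At $t=1$ we recover the action of $W$ on $P/\QQ\delta$.

Since dominant monomials are extremal, we have the following positivity property.
\begin{itemize}
\item[(P)] Let $J\subset I$ and suppose that $\xi_j(x)\ge0$ for all $j\in J$. Let $u=s_{j_1}\cdots s_{j_l}\in W_J$ be reduced, and let $i\in J$. Then $\xi_i(T_{j_1}\cdots T_{j_l}x)$ is $\geq0$ if $u^{-1}\alpha_i>0$, and $\le0$ otherwise.
\end{itemize}
Indeed this coordinate depends only on the $J$-part of $x$, which is dominant.

Let $W_0$ be the finite Weyl group and $\bar P=\bigoplus_{i\in I_0}\ZZ\omega_i$ the finite weight lattice. The extended affine Weyl group $W^e=W_0\ltimes\bar P$ is generated by $W$ and a group of diagram automorphisms $\zeta$, which act on $\mathcal L$ by permuting the $Y_i$. Write $[\beta]$ for the translation by $\beta$, normalized by $[\theta]=s_0s_\theta$. Let $\varepsilon(w,i)=\pm1$ be the sign of the finite root $\alpha$ such that $w^{-1}\alpha_i\in\alpha+\ZZ\delta$.

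We use the alcove walk lift of $W^e$ (see \cite{G}), defined by
$$\sT_1=1,\qquad \sT_{s_iw}=T_i^{\varepsilon(w,i)}\sT_w,\qquad\sT_{\zeta w}=\zeta\sT_w .$$
It is well defined: each coset $W_{\{i,j\}}w$ has a unique element $w'$ with $\varepsilon(w',i)=\varepsilon(w',j)=1$, and starting from $w'$ the rule gives the positive lifts of reduced words.

Put $X^\beta=\sT_{[\beta]}$. Then $\sT_{w[\beta]}=\sT_wX^\beta$, so $X^{\beta+\gamma}=X^\beta X^\gamma$. If $w\in W_0$, or if $w=[\beta]$ with $\beta$ dominant, then $\sT_w$ is the positive lift of a reduced word. For $i\in I_0$, put $X_i=X^{\omega_i}$ and $Z_i=\prod_{j\in I_0,\,j\sim i}X_j$. The Bernstein relations \cite[Section 3.2]{Mac} state that, for $i\neq j$ in $I_0$,
\begin{equation}\label{bern}
X_iT_j=T_jX_i,\qquad T_i^{-1}X_iT_i^{-1}=X_i^{-1}Z_i=X^{\omega_i-\alpha_i}.
\end{equation}
At $t=1$, $X^\beta$ adds to $x$ the weight $\beta$ multiplied by the level of $x$.

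Call $x\in\mathcal L$ \emph{admissible} if $\xi_i(X^\beta x)\ge0$ for all $i\in I_0$ and $\beta\in\bar P$. Setting $t=1$, we see that an admissible $x$ has level zero.

\begin{lem}\label{crit}
A monomial $m$ of level zero and $I_0$-dominant weight is extremal if and only if all its components are admissible. Moreover, an admissible $x$ satisfies
\begin{equation}\label{signs}
\varepsilon(w,i)\,\xi_i(\sT_wx)\ge0\qquad(w\in W^e,\ i\in I).
\end{equation}
\end{lem}

\begin{proof}
The integer $(w\omega(m))(h_i)$ is zero or has sign $\varepsilon(w,i)$. By induction on the number of reflections, $m$ is extremal if and only if its components satisfy \eqref{signs} for $w\in W$. The $\zeta$ only permute the nodes, so this is equivalent to \eqref{signs} for $w\in W^e$. Taking $w=[\beta]$ gives admissibility.

Conversely, let $x$ be admissible. For $i\in I_0$, write $w=u[\beta]$ with $u\in W_0$; then \eqref{signs} follows from (P). For $i=0$, choose $j\sim0$. Let $w'$ be the distinguished element of $W_{\{0,j\}}w$, and put $x'=\sT_{w'}x$. The inequalities for $j$ at $w'$ and at $s_0s_js_0w'$ give
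$$\xi_j(x')\ge0,\qquad\xi_j(T_0T_jT_0x')=-t^3\xi_0(x')\le0 .$$
We conclude by (P) with $J=\{0,j\}$.
\end{proof}

\subsection{Action of the translations}
Let $i\ne j$ be in $I_0$. By \eqref{bern}, $X_i$ commutes with the rank one operator $A_j\xi_j$. So there is a scalar $c_{ij}$ such that
$$X_iA_j=c_{ij}A_j,\qquad\xi_jX_i=c_{ij}\xi_j .$$
It is a unit of $\ZZ[t^{\pm1}]$ with value $1$ at $t=1$, hence a power of $t$. If $j\sim l$ in $I_0-\{i\}$, then $\xi_j(A_l)\neq0$, so $c_{ij}=c_{il}$. Put $z_i=\prod_{j\in I_0,\,j\sim i}c_{ji}$, so that $\xi_iZ_i=z_i\xi_i$. For $i\sim j$ in $I_0$, define
$$U_{ij}=c_{ij}^{-1}X_i,\qquad \rho_{ij}=\frac{c_{ij}^2}{t^2z_i},\qquad\pi_{ij}=\xi_i(\rho_{ij}U_{ij}-1).$$

\begin{prop}\label{struct}
For $i\sim j$ in $I_0$, the following hold.
\begin{itemize}
\item[(a)] $\pi_{ij}X_i=c_{ij}\pi_{ij}$, and $\pi_{ij}X_k=c_{ki}\pi_{ij}$ for $k\ne i$.
\item[(b)] $\pi_{ij}=t\rho_{ij}\pi_{ji}$.
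\item[(c)] If $l\in I_0$ is another neighbour of $i$, then $\pi_{ij}-\rho_{ij}\pi_{il}=(\rho_{ij}-1)\xi_i$.
\item[(d)] $\rho_{ij}=t^{2d_i}$ if $d_j>d_i$, and $\rho_{ij}=t^{-2d_i}$ otherwise.
\item[(e)] $\pi_{ij}(Y_0)$ is a power of $t$.
\end{itemize}
\end{prop}

\begin{proof}
Applying $\xi_i$ to the second relation in \eqref{bern} gives $\xi_iX_iT_i^{-1}=-t^2z_i\xi_iX_i^{-1}$. Applying $\xi_j$ to the same relation then gives
$$c_{ij}(\xi_j+t^{-1}\xi_i)-tz_i\xi_iX_i^{-1}=\frac{z_i}{c_{ij}c_{ji}}\,\xi_jX_j,$$
that is,
\begin{equation}\label{edge}
\xi_j(t^{-2}\rho_{ij}^{-1}U_{ji}-1)=t^{-1}\xi_i(1-\rho_{ij}^{-1}U_{ij}^{-1}).
\end{equation}
The left side is fixed by $U_{ij}$. So the right side is too, and it equals $t^{-1}\rho_{ij}^{-1}\pi_{ij}$. This proves (a).

Now both $\pi_{ji}$ and the left side of \eqref{edge} are fixed by $U_{ji}$. The form $\xi_j$ is not fixed by $U_{ji}$, as one sees at $t=1$. So these two forms are equal. This proves (b), together with
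\begin{equation}\label{rho1}
\rho_{ij}\rho_{ji}=t^{-2}.
\end{equation}

In the situation of (c), $l$ is not adjacent to $j$, so $\pi_{ji}(A_l)=0$. By (b), $\pi_{ij}(A_l)=0$, which means that $\rho_{ij}=c_{ij}/c_{il}$. This gives (c), together with
\begin{equation}\label{rho2}
\rho_{ij}\rho_{il}=1.
\end{equation}

At a trivalent node, \eqref{rho2} forces all three $\rho_{ij}$ to be $1$. Then \eqref{rho1} and \eqref{rho2} give (d) along each branch. In type $A_n$ they give $\rho_{i,i+1}=t^{2i+e}$ and $\rho_{i+1,i}=t^{-2i-e-2}$ for a constant $e$. The diagram symmetry fixing $0$ conjugates $X_i$ to $X_{n+1-i}$. Hence $\rho_{i,i+1}=\rho_{n+1-i,n-i}$, so $e=-(n+1)$, which is (d).

Finally, $X_i$ is a positive lift. By (P), the coefficients of $\xi_i(X_iY_0)$ all have the same sign. Their sum is $1$, which gives (e).
\end{proof}

\subsection{Proof of Theorem \ref{class}}
By Theorem \ref{main} and Lemma \ref{crit}, we have to find the admissible vectors. We construct admissible vectors $e_s$, show that they generate all the others, and identify them with the $m_s(a)$. By Proposition \ref{struct}(e), a vector is determined by its $I_0$-coordinates and by the value of any one $\pi_{ij}$, and these can be prescribed arbitrarily.

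\subsubsection{The vectors $e_s$}
For a special set $s=\{i\}$, let $e_s=Y_i-\chi_sY_0$ be the vector killed by one chosen form $\pi_{kj}$. At each node $k$ with at least two neighbours in $I_0$, we have $(\rho_{kj}-1)\xi_k(e_s)=0$. So by (b) and (c), all the forms $\pi_{kj}$ kill $e_s$, and by (a) they kill each $X_ke_s$. We also have
$$\xi_l(X_ke_s)=c_{kl}\xi_l(e_s)\quad(l\ne k),\qquad \xi_k(X_ke_s)=c_{kj}\rho_{kj}^{-1}\xi_k(e_s).$$
Hence $X_ke_s$ is a power of $t$ times $e_s$.

For $s=\{r,r+1\}$ in type $A_{2r}$, we have $\rho_{r,r+1}=\rho_{r+1,r}=t^{-1}$ and $\pi_{r,r+1}=\pi_{r+1,r}$. Let $e_s=Y_r+Y_{r+1}-\chi_sY_0$ be the vector with $\pi_{r,r+1}(e_s)=t^{-1}-1$. By (b) and (c), the forms attached to all the other edges kill $e_s$. So $\xi_l(X_ke_s)=0$ for all $k\in I_0$ and $l\in I_0-s$. The operator $X_k$ multiplies the values of $\xi_r$, $\xi_{r+1}$ and $\pi_{r,r+1}$ on $e_s$ by one and the same scalar. This scalar is $c_{kr}$ if $k\neq r$, and $c_{r,r+1}$ if $k=r$. Again $X_ke_s$ is a power of $t$ times $e_s$.

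Thus every sum $\sum_sf_se_s$ with all $f_s\ge0$ is admissible.

\subsubsection{There are no other admissible vectors}
Let $x$ be admissible, and let $i\sim j$ be in $I_0$. Put $\rho=\rho_{ij}$, $p=\pi_{ij}(x)$ and $y_N=\xi_i(U_{ij}^Nx)$ for $N\in\ZZ$. Then $y_N\ge0$, and $y_N(1)$ does not depend on $N$, since $x$ has level zero. By (a), we have $\rho y_{N+1}-y_N=p$.

If $\rho=1$, then $y_N=y_0+Np$ for all $N\in\ZZ$, so $p=0$. In this case put $f_{ij}=0$. If $\rho=t^k\ne1$, then
$$y_N=\rho^{-N}y_0+p\,(\rho^{-1}+\dots+\rho^{-N})\qquad(N\ge1).$$
The number of terms of $y_N$ is bounded. So the coefficients of $p$ add up to zero in each class of exponents modulo $k$. Thus $p=(\rho-1)f_{ij}$ for a Laurent polynomial $f_{ij}$, and
$$y_N=f_{ij}+\rho^{-N}(y_0-f_{ij}).$$
For large $N$ the two summands have no exponent in common. In both cases we obtain
$$\pi_{ij}(x)=(\rho_{ij}-1)f_{ij},\qquad f_{ij}\ge0,\qquad\xi_i(x)-f_{ij}\ge0 .$$

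By (b), $(\rho_{ij}-1)f_{ij}=t\rho_{ij}(\rho_{ji}-1)f_{ji}$. Suppose that $d_j>d_i$. Differentiating at $t=1$ and using (d), we get
$$d_if_{ij}(1)=-d_jf_{ji}(1).$$
By positivity $f_{ji}=0$, and hence $\pi_{ji}(x)=\pi_{ij}(x)=0$.

The only remaining edge is the middle edge in type $A_{2r}$, where $f_{r,r+1}=f_{r+1,r}$. In that type put $x'=x-f_{r,r+1}e_{\{r,r+1\}}$; in the other types put $x'=x$. Then $x'$ has non-negative $I_0$-coordinates and is killed by all the $\pi_{ij}$. By (c) and (d), $\xi_i(x')=0$ for $i\in I_0$ unless $\{i\}$ is special. Therefore $x'=\sum_i\xi_i(x')e_{\{i\}}$, and $x$ has the required form.

\subsubsection{Computation of $\chi_s$}
Write $e=e_s$. If $k\in I_0-s$, then $T_ke=e$, so $X^{\alpha_k}e=e$ by \eqref{bern}. If $k\in s$, then $X^{\alpha_k}=X_k^2Z_k^{-1}$ acts on $e$ by $t^2\rho_{kj}^{-1}$ when $s=\{k\}$, and by $t^2\rho_{r,r+1}$ when $s=\{r,r+1\}$. By (d), this scalar is $t^{\nu_s}$ in both cases. So $X^\gamma e=t^{\nu_s\langle\gamma,\varpi_s\rangle}e$ for every finite root $\gamma$.

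The $A_i$ ($i\in I$) form a basis over $\QQ(t)$. Let $\kappa$ be the coordinate along $A_0$; it is invariant under the $T_i$ with $i\in I_0$. Let $u\in W_0$ be such that $\gamma=u^{-1}\theta>0$. From $s_0u=s_\theta u[-\gamma]$ we get $T_0^{-1}\sT_u=\sT_{s_\theta u}X^{-\gamma}$. Evaluating on $e$ and applying $\kappa$ gives
$$\xi_0(\sT_ue)=t\,\kappa(e)\big(1-t^{-\nu_s\langle\gamma,\varpi_s\rangle}\big).$$
For $\gamma=\alpha_k$ with $k\in s$, the left side is $\le0$ by \eqref{signs} and has value $-1$ at $t=1$. So it is minus a power of $t$. For $u=1$ it is $-\chi_s$. Dividing, we find
$$\chi_s=t^b\big(1+t^{\nu_s}+\dots+t^{(\theta_s-1)\nu_s}\big)\qquad\text{for some }b\in\ZZ .$$

It remains to see that $b=b_s$. Apply to $e$ the $T_j$ along a shortest path from $s$ to $0$, stopping before $0$. The coordinate $\xi_0$ becomes $t^{b_s}-\chi_s$. By \eqref{signs} its coefficients have constant sign, and their sum is $1-\theta_s\le0$. So $t^{b_s}$ occurs in $\chi_s$, and $b\le b_s$.

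On the other hand, let $u\in W_0$. By induction on the length of $u$, the coefficient of $Y_j$ in $\sT_u(\sum_{i\in s}Y_i)$ lies in $t^{\mathrm{dist}(s,j)}\ZZ[t]$. For the longest element $w_0$, \eqref{signs} gives $\xi_0(\sT_{w_0}e)\ge0$, and this coordinate lies in $-\chi_s+t^{b_s}\ZZ[t]$. So $b\ge b_s$.

Hence $e_s$ corresponds to $m_s(a)$, and Theorem \ref{class} is proved. \qed

\section{Further possible developments}

We have not treated the non-simply-laced types or type $A_1^{(1)}$. The main obstacle in the non-simply-laced case is Lemma \ref{point}, which relies on generic points of smooth quiver varieties.

Theorem \ref{class} classifies the $\ell$-weights and not the modules. We do not know when the simple module of Theorem \ref{main} is unique.

For the monomials $m_s(a)$, it is natural to ask whether the restriction to the horizontal subalgebra is Kashiwara's module $V(\varpi_s)$ when $s$ is a single node. One may also ask whether the modules specialize to finite-dimensional representations at roots of unity. Both properties hold for the vector representations \cite{M1}.

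\end{document}
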